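\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rg}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\La}{\Lambda}

\begin{document}

\title{A normality condition at null infinity and the breaking of Lorentz symmetry in QFT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that a sector with unbroken Lorentz symmetry is indistinguishable from the vacuum far out in any spacelike cone, provided it is normal on certain thin regions reaching null infinity. This condition follows from the selection criterion of Buchholz and Roberts for theories with massless particles. As a consequence, Gauss' law forces the breaking of Lorentz symmetry in charged sectors, even if the asymptotic flux does not exist or its fluctuations diverge. For free photons no such condition is needed: the Fock representation is the only irreducible Lorentz covariant representation with finitely many hard photons. Thus there is no Lorentz covariant infravacuum.
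\end{abstract}

\section{Introduction}

Fr\"ohlich, Morchio and Strocchi discovered, on the basis of hypotheses about the scattering theory of QED, that boosts cannot be implemented in electrically charged sectors \cite{FMS}. Buchholz traced this phenomenon to Gauss' law \cite{Bu82,Bu86}. His argument requires that the electromagnetic flux at spacelike infinity exists and has bounded fluctuations. This is a real restriction. The infravacua of Kraus, Polley and Reents \cite{KPR} have finite energy and strongly fluctuating long range fields, and such backgrounds do remove other infrared effects: they can improve the localization of charges \cite{Bu82} and lift the superselection of velocities \cite{CD}. One is therefore led to ask whether a suitable background can also restore Lorentz symmetry. To our knowledge this question has remained open. Even for free photons we know of answers only for special families of representations, such as the coherent ones \cite{Ro,PRS}.

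In this paper we give a negative answer for free photons in general, and for interacting theories within the framework of Buchholz and Roberts \cite{BuR}. The result for interacting theories is not tied to electrodynamics. It says that Lorentz covariance excludes every deviation from the vacuum at spacelike infinity which can be seen in a spacelike cone. General results of this type were known for massive particle sectors \cite{BF}.

The strategy resembles that of Dybalski's proof of the uniqueness of the vacuum \cite[Theorem 2.2]{Dy}. There an invariant state is identified with the vacuum because invariance would reproduce any deviation in many isolated places, while an additivity bound limits the total deviation. In \cite{Dy} the places are distant regions, related by translations. Here they are disjoint sets of momenta, related by boosts. The use of boosts to obtain asymptotic invariance appears in Buchholz's Lemma 2.3 of the same paper. Our main new ingredient is a family of spacetime regions which recede to infinity and are exactly invariant under the non-amenable group $SO(1,2)$.

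We work with a local net $\Oc\to\A(\Oc)$ of von Neumann algebras, indexed by the double cones in $\mathbb R^4$ and acting on the vacuum Hilbert space $\Hi_0$. The quasilocal algebra $\A$ is irreducible, and $\pi_0$ denotes its defining representation. The Poincar\'e group acts geometrically by automorphisms $\alpha$, implemented by a continuous unitary representation $U_0$ satisfying the spectrum condition. There is a Poincar\'e invariant unit vector $\Omega$ which spans the space of translation invariant vectors and is cyclic for each $\A(\Oc)$. It induces the state $\omega_0$. For an open region $\Rg$ other than a double cone, $\A(\Rg)$ is the $C^*$-algebra generated by the $\A(\Oc)$ with $\overline{\Oc}\subset\Rg$. We write $\|\varphi\|_{\Rg}$ for the norm of a functional restricted to $\A(\Rg)$.

A \emph{sector} is an irreducible representation $\pi$ of $\A$ on a Hilbert space $\Hi$ in which the translations are implemented by a continuous unitary representation $U$ satisfying the spectrum condition. Its \emph{states} are those given by density matrices on $\Hi$. We say that \emph{Lorentz symmetry is unbroken} in $\pi$ if $\pi\circ\alpha_\La$ is unitarily equivalent to $\pi$ for all $\La\in L_+^\uparrow$. We say that $\pi$ is \emph{normal on} $\Rg$ if its restriction to $\A(\Rg)$ extends to a normal representation of $\A(\Rg)''\subset B(\Hi_0)$.

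The hypothesis of \cite{Bu86} may be summarized as follows.
\begin{enumerate}
\item[] \textbf{Condition $F$.} For test functions $f$ supported at spacelike distance from the origin, the expectation values of the electromagnetic field smeared with $R^{-2}f(\,\cdot\,/R)$ converge as $R\to\infty$, and the fluctuations stay bounded.
\end{enumerate}
Buchholz and Roberts proposed a different selection criterion, designed to cover electric charges \cite{BuR}. They fix a forward light cone $V$ and a hyperboloid of constant proper time in $V$. A \emph{hypercone} is the causal completion of a pointed convex cone in this hyperbolic space.
\begin{enumerate}
\item[] \textbf{Condition $H$.} For every hypercone $\mathcal C$, the representations $\pi$ and $\pi_0$ are equivalent on the algebra of the spacelike complement of $\mathcal C$ in $V$.
\end{enumerate}
We need only a small part of this information. Write $x=(x^0,x_\perp,x^3)$, let $e_0,\ldots,e_3$ be the canonical basis, and put
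\begin{equation}
\F=\{x\mid x^0>|x_\perp|\},\qquad \tau(x)=\sqrt{(x^0)^2-|x_\perp|^2},
\end{equation}
\begin{equation}
\Sl_T=\{x\in\F\mid |x^3|+\tau(x)<T\}.
\end{equation}
The slab $\Sl_T$ meets future null infinity only along the equator of the celestial sphere, and only during a bounded interval of retarded time.
\begin{enumerate}
\item[] \textbf{Condition $L$.} The representation $\pi$ is normal on $\Sl_T$ for every $T>0$.
\end{enumerate}
Every double cone has a translate inside some $\Sl_T$, so Condition $L$ includes local normality.

The plan is the following. Sect.~2 contains the main theorem and its application to Gauss' law, with one technical step deferred to Appendix A. In Sect.~3 we derive Condition $L$ from the established selection criteria and point out that it allows Condition $F$ to fail. Sect.~4 treats free photons. We close with remarks on what remains open.

\section{Physical Consequences of Condition $L$}

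We first describe the regions on which the sector will be compared with the vacuum. For $x\in\mathbb R^4$ let
\begin{equation}
D(x)=\{\vec n\in S^2\mid \vec x\cdot\vec n\geq x^0\}.
\end{equation}
The point $x$ is spacelike if and only if $D(x)$ has interior points and differs from $S^2$. In this case $D(x)$ is a closed cap centered at $\vec x/|\vec x|$. For an open cap $\Sigma\subset S^2$ we set
\begin{equation}
\W(\Sigma)=\{x \text{ spacelike}\mid D(x)\subset\Sigma\}.
\end{equation}
This region is open and dilation invariant. Identify $\vec n$ with the light ray through $(1,\vec n)$. Then $D(\La x)=\La D(x)$, and hence $\La\W(\Sigma)=\W(\La\Sigma)$. The Lorentz group acts transitively on open caps, so all these regions are Lorentz transforms of the one attached to the northern hemisphere, which we call $\W$.

A point lies in $\F$ exactly when $D(x)$ misses the equator. It follows that
\begin{equation}
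\W_R:=\W+Re_3=\{x\in\F\mid x^3>R+\tau(x)\}.
\end{equation}
Both $\W_R$ and $\Sl_T$ are invariant under the boosts along the $x^1$- and $x^2$-axes. For $x,y\in\F$, the reversed Cauchy--Schwarz inequality in $2+1$ dimensions gives
\[
(x-y)^2\leq(\tau(x)-\tau(y))^2-(x^3-y^3)^2 .
\]
Consequently,
\begin{equation}\label{spacelike}
\W_R\ \text{ is spacelike to }\ \{y\in\F\mid y^3+\tau(y)<R\}.
\end{equation}

\begin{theorem}\label{main}
Let $\pi$ be a sector which satisfies Condition $L$ and in which Lorentz symmetry is unbroken. Then the following assertions hold.
\begin{enumerate}
\item[(a)] For every state $\sigma$ of the sector and every $\La\in L_+^\uparrow$,
\[
\lim_{R\to\infty}\|\sigma-\omega_0\|_{\La\W_R}=0 .
\]
\item[(b)] The representations $\pi$ and $\pi_0$ are quasi-equivalent on $\A(\W(\Sigma)+a)$ for every open cap $\Sigma$ and every $a\in\mathbb R^4$.
\end{enumerate}
\end{theorem}

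Since $\Sl_T\subset\W-Te_3$, Condition $L$ is also necessary for (b).

The proof uses two boosts. For $j=1,2$ let $\La_j$ be the boost along the $x^j$-axis with velocity $24/25$. Its rapidity $\eta$ satisfies $\tanh(\eta/2)=3/4$. In $\overline V_+\setminus\{0\}$ consider the sets
\begin{equation}
\Delta_j^-=\{p\mid p^j<-\tfrac34p^0\},\qquad \Delta_j^+=\{p\mid p^j\geq\tfrac34p^0\}.
\end{equation}
These four sets are disjoint, because $2(3/4)^2>1$. With complements taken in $\overline V_+\setminus\{0\}$, a direct computation shows that
\begin{equation}\label{ping}
\Delta_j^-=\{p\mid(\La_jp)^0<p^0\},\qquad \La_j\big((\Delta_j^-)^c\big)=\Delta_j^+ .
\end{equation}
The next lemma is our additivity bound. The argument is familiar from the theory of relative property (T), cf.\ \cite{Sh}.

\begin{lemma}\label{gap}
If $\Psi\in\Hi_0$ is orthogonal to $\Omega$, then
\[
\|\Psi\|\leq4\max_{j=1,2}\|U_0(\La_j)\Psi-\Psi\| .
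\]
\end{lemma}

\begin{proof}
Call the maximum $\varepsilon$. Let $\mu$ and $\mu_j$ be the energy-momentum distributions of $\Psi$ and $U_0(\La_j)\Psi$. They have total mass $\|\Psi\|^2$ and no atom at zero. On each Borel set they differ by at most $2\varepsilon\|\Psi\|$. By (\ref{ping}),
\[
\|\Psi\|^2-\mu(\Delta_j^-)=\mu_j(\Delta_j^+)\leq\mu(\Delta_j^+)+2\varepsilon\|\Psi\| .
\]
Summing over $j$ and using disjointness, we get $2\|\Psi\|^2\leq\|\Psi\|^2+4\varepsilon\|\Psi\|$.
\end{proof}

It follows that the deviation of a state from the vacuum is controlled by its deviation from boost invariance. Neither covariance nor irreducibility of $\pi$ is needed for this.

\begin{proposition}\label{cloud}
Let $\pi$ satisfy Condition $L$. For each of its states $\sigma$ and each $R\geq0$,
\begin{equation}\label{ineq}
\|\sigma-\omega_0\|_{\W_R}\leq8\max_{j=1,2}\|\sigma\circ\alpha_{\La_j}-\sigma\|_{\W_R}^{1/2}.
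\end{equation}
\end{proposition}

\begin{proof}
Fix $T>R$ and put $\Rg=\W_R\cap\Sl_T$ and $\mathcal M=\A(\Rg)''$. The region $\Rg$ contains a double cone, and by (\ref{spacelike}) so does its spacelike complement. Thus $\Omega$ is cyclic and separating for $\mathcal M$. By Condition $L$, the state $\sigma$ extends from $\A(\Rg)$ to a normal state of $\mathcal M$.

We use the following facts about the natural cone of $(\mathcal M,\Omega)$ \cite[Sect.~2.5.4]{BR}. Each normal state $\varphi$ is induced by a unique vector $\Psi_\varphi$ in the cone, and
\[
\|\Psi_\varphi-\Psi_{\varphi'}\|^2\leq\|\varphi-\varphi'\| .
\]
Moreover, a unitary which normalizes $\mathcal M$ and fixes $\Omega$ preserves the cone.

Since $\La_j\Rg=\Rg$, the vector $U_0(\La_j)^*\Psi_\sigma$ lies in the cone and induces $\sigma\circ\alpha_{\La_j}$. By Kaplansky's density theorem, a normal functional has the same norm on $\mathcal M$ as on $\A(\Rg)$. Hence
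\[
\|U_0(\La_j)\Psi_\sigma-\Psi_\sigma\|^2\leq\|\sigma\circ\alpha_{\La_j}-\sigma\|_{\Rg}\leq\|\sigma\circ\alpha_{\La_j}-\sigma\|_{\W_R}.
\]
Let $\Psi$ be the component of $\Psi_\sigma$ orthogonal to $\Omega$. The states of $B(\Hi_0)$ induced by $\Psi_\sigma$ and $\Omega$ are at distance $2\|\Psi\|$. Since $\Omega$ is invariant, Lemma \ref{gap} bounds $\|\sigma-\omega_0\|_{\Rg}$ by the right hand side of (\ref{ineq}). This bound does not depend on $T$, and the union of the algebras $\A(\W_R\cap\Sl_T)$ is norm dense in $\A(\W_R)$.
\end{proof}

It remains to show that the right hand side of (\ref{ineq}) tends to zero. Locality alone does not suffice, since no $\W_R$ is spacelike to a neighborhood of the origin. Here positivity of the energy enters.

\begin{lemma}\label{tail}
For any two states $\sigma,\sigma'$ of a sector, $\lim_{R\to\infty}\|\sigma-\sigma'\|_{\W_R}=0$.
\end{lemma}

\begin{proof}
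Let $\Z=\bigcap_R\pi(\A(\W_R))''$ and $\mathcal N=\pi(\A(\F))''$. Since $\W_R\subset\F$, we have $\Z\subset\mathcal N$. By (\ref{spacelike}), each compact subset of $\F$ is spacelike to $\W_R$ for large $R$. Hence also $\Z\subset\mathcal N'$.

Put $\Z_t=U(te_0)\Z U(te_0)^*$. For $t\geq0$ we have $\F+te_0\subset\F$, and therefore $\Z_t\subset\mathcal N\subset\Z'$. By covariance, $\Z_t$ and $\Z_s$ commute for all real $t$ and $s$. These algebras thus generate an abelian von Neumann algebra which is invariant under time translations.

By Borchers' theorem, a unitary group with positive generator which normalizes a von Neumann algebra acts on it by inner automorphisms \cite{Bo}, \cite[Theorem 3.2.46]{BR}. So each element of $\Z$ is invariant under time translations. It therefore commutes with $\pi(\A(\F+te_0))$ for all real $t$. Every double cone lies in one of these regions and $\pi$ is irreducible, so $\Z=\mathbb CI$.

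Now suppose the assertion fails. Then there are $\delta>0$ and $A_n\in\A(\W_n)$ with $\|A_n\|\leq1$ and $|(\sigma-\sigma')(A_n)|\geq\delta$. A weak limit point of $\pi(A_n)$ lies in $\Z$ and has different expectation values in $\sigma$ and $\sigma'$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since Lorentz symmetry is unbroken, $\sigma\circ\alpha_{\La_j}$ is again a state of the sector. Proposition \ref{cloud} and Lemma \ref{tail} give (a) for $\La=I$. For general $\La$ we apply this result to $\sigma\circ\alpha_\La$ and use the invariance of $\omega_0$. Part (b) is derived from (a) in Appendix A.
\end{proof}

Recall that a spacelike cone is a region $a+\bigcup_{\lambda>0}\lambda\Oc$, where the closure of the double cone $\Oc$ is spacelike to the origin \cite{BF}.

\begin{corollary}\label{cones}
Under the assumptions of Theorem \ref{main}, $\pi$ is quasi-equivalent to $\pi_0$ on the algebra of every spacelike cone.
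\end{corollary}

\begin{proof}
Let $b$ be the lower tip of $\Oc$. Then $D(x)\subset D(b)$ for all $x\in\Oc$. Since $b$ is spacelike, $D(b)$ lies in some open cap $\Sigma$. Hence the cone lies in $\W(\Sigma)+a$.
\end{proof}

We turn to Gauss' law, $\operatorname{div}\vec E=j^0$. Choose real smooth functions $h$, $\chi$ and $\theta_\pm$ as follows. The function $h$ on $\mathbb R$ has integral one and is supported in $(8,17/2)$. The function $\chi$ on $\mathbb R^3$ equals one for $|\vec x|\leq9$ and vanishes for $|\vec x|\geq10$. The functions $\theta_\pm$ on $S^2$ add up to one, and $\theta_\pm$ is supported within $120^\circ$ of the pole $\pm e_3$. We define the two partial fluxes
\begin{equation}
\Phi_R^\pm=-R^{-2}\int d^4x\,h(x^0/R)\,\theta_\pm(\vec x/|\vec x|)\,(\nabla\chi)(\vec x/R)\cdot\vec E(x).
\end{equation}
By Gauss' law their sum is the usual approximation to the total charge,
\begin{equation}
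\Phi_R^++\Phi_R^-=R^{-1}\int d^4x\,h(x^0/R)\,\chi(\vec x/R)\,j^0(x).
\end{equation}
On the supports of the test functions we have $4/5\leq x^0/|\vec x|<1$, so the caps $D(x)$ have radius less than $40^\circ$. Let $\Sigma_\pm$ be the open caps of radius $160^\circ$ around $\pm e_3$. Then the supports for $R=1$ have bounded open neighborhoods $\K_\pm$ whose closures lie in $\W(\Sigma_\pm)$. We use only the following two properties.
\begin{enumerate}
\item[(G1)] In the vacuum representation, $\Phi_R^\pm$ is a self-adjoint operator affiliated with $\A(R\K_\pm)''$. Its domain contains $\Omega$, its vacuum expectation value vanishes, and $\sup_{R\geq1}\|\Phi_R^\pm\Omega\|<\infty$.
\item[(G2)] The sector $\pi$ carries the charge $q$. That is, the operators $\pi(\Phi_R^\pm)$, defined by local normality, contain the smooth vectors of the Hamiltonian in their domains, and for any two such vectors
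\[
\lim_{R\to\infty}\big(\psi\,\big|\,(\pi(\Phi_R^+)+\pi(\Phi_R^-))\psi'\big)=q\,(\psi|\psi').
\]
\end{enumerate}
The bound in (G1) concerns only the vacuum. For an antisymmetric Wightman tensor field it follows from the K\"all\'en--Lehmann representation. Nothing is assumed about limits or fluctuations of the individual fluxes $\pi(\Phi_R^\pm)$ in the charged sector.

\begin{theorem}\label{gauss}
Assume (G1), and let $\pi$ be a sector satisfying Condition $L$ and (G2). If $q\neq0$, then Lorentz symmetry is broken in $\pi$.
\end{theorem}

\begin{proof}
We first show that $\Phi_R^\pm\Omega\to0$ weakly. Let $\Psi$ be a weak limit point of this bounded family. Any local $B$ commutes with $\Phi_R^\pm$ for large $R$, so
\[
(B\Omega|\Psi)=(\Psi|B^*\Omega).
\]
By irreducibility this identity extends to all $B\in B(\Hi_0)$. Taking $B=|\Psi'\rangle\langle\Omega|$ with $\Psi'\perp\Omega$, we see that $\Psi$ is a multiple of $\Omega$. By (G1) it vanishes.

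Now suppose that Lorentz symmetry is unbroken, and fix a unit vector $\xi\in\Hi$. By Theorem \ref{main} (b), $\xi$ induces a normal state on $\mathcal M_\pm=\A(\W(\Sigma_\pm))''$. As $\Omega$ is cyclic and separating for this algebra, the state is induced by a vector $\Psi_\pm\in\Hi_0$. The map $A\Psi_\pm\mapsto\pi(A)\xi$ extends to a partial isometry which intertwines $\pi_0$ and $\pi$ on $\A(\W(\Sigma_\pm))$. Moreover, $\Psi_\pm$ can be approximated by vectors $B\Omega$ with $B\in\mathcal M_\pm'$. Composing the partial isometry with $B$, we obtain bounded intertwiners $V_\pm$ for which $V_\pm\Omega$ is as close to $\xi$ as we wish.

For a smooth probability density $u$ supported in $[-1,1]$, put
\[
V_\pm'=\int dt\,u(t)\,U(te_0)V_\pm U_0(te_0)^*,\qquad \psi_\pm=V_\pm'\Omega .
\]
The vectors $\psi_\pm$ are smooth for the Hamiltonian. If $u$ is concentrated near zero, they are still close to $\xi$. We can thus arrange that $(\psi_+|\psi_-)\neq0$.

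For large $R$, the region $R\K_\pm$ lies in $\W(\Sigma_\pm)+te_0$ for all $|t|\leq1$. Then $V_\pm'$ intertwines $\pi_0$ and $\pi$ on $\A(R\K_\pm)$, and by local normality also on its weak closure. Hence
\[
\pi(\Phi_R^\pm)\psi_\pm=V_\pm'\Phi_R^\pm\Omega\to0\quad\text{weakly}.
\]
We let each partial flux act on the vector adapted to it and obtain
\[
q\,(\psi_+|\psi_-)=\lim_{R\to\infty}\Big\{(\pi(\Phi_R^+)\psi_+|\psi_-)+(\psi_+|\pi(\Phi_R^-)\psi_-)\Big\}=0 .
\]
Thus $q=0$.
\end{proof}

\section{Condition $L$ for Localizable Charges}

We now relate Condition $L$ to the selection criteria in the literature. The criterion of Doplicher, Haag and Roberts \cite{DHR} requires $\pi$ and $\pi_0$ to be equivalent on the spacelike complement of each double cone. The criterion of Buchholz and Fredenhagen \cite{BF} requires the same for each spacelike cone.

\begin{proposition}\label{criteria}
A sector satisfies Condition $L$ if it satisfies either of these two criteria, or Condition $H$.
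\end{proposition}

\begin{proof}
By (\ref{spacelike}), the slab $\Sl_T$ is spacelike to $\W_T$, and the latter region contains double cones and spacelike cones. This settles the first two cases.

Assume Condition $H$, and let $\rho$ be the proper time of the chosen hyperboloid. By translation covariance we may take $V=V_+-(T+\rho)e_0$. The points $x\in\Sl_T$ satisfy
\[
|x_\perp|<x^0<|x_\perp|+T,\qquad |\vec x|<|x_\perp|+T ,
\]
so $\Sl_T\subset V$. A point $y$ on the hyperboloid has $y^0=\sqrt{\rho^2+|\vec y|^2}-T-\rho$, and therefore
\[
|\vec y|-T-\rho\leq y^0\leq|\vec y|-T .
\]
On the one hand, $y^0-x^0<|\vec y|-|\vec x|\leq|\vec x-\vec y|$. On the other hand, if
\begin{equation}\label{far}
|\vec y|-|y_\perp|\geq2T+\rho ,
\end{equation}
then $x^0-y^0<|x_\perp|-|y_\perp|\leq|\vec x-\vec y|$. Thus all points of the hyperboloid which satisfy (\ref{far}) are spacelike to $\Sl_T$.

On the hyperbolic half-space $y^3\geq v\sqrt{\rho^2+|\vec y|^2}$ we have
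\[
|y_\perp|\leq\sqrt{1-v^2}\,|\vec y|,\qquad |\vec y|\geq v\rho/\sqrt{1-v^2}.
\]
Hence (\ref{far}) holds there when $v<1$ is close to one. This half-space contains a pointed convex cone, and $\Sl_T$ lies in the spacelike complement in $V$ of the corresponding hypercone.
\end{proof}

Combining this with Theorem \ref{gauss}, we obtain the result announced in the Introduction.

\begin{corollary}
Assume (G1). Lorentz symmetry is broken in every sector which satisfies the criterion of Buchholz and Roberts and carries a non-zero charge in the sense of (G2).
\end{corollary}

The free electromagnetic field $F$ illustrates how Conditions $H$ and $L$ leave room for a violation of Condition $F$. Choose a real test function $f$ with compact support in the open backward light cone, and put $f_k=kR_k^{-2}f(\,\cdot\,/R_k)$ with rapidly increasing $R_k$. Consider the coherent automorphism
\[
\beta=\lim_{n\to\infty}\operatorname{Ad}\,e^{iF(f_1+\cdots+f_n)} .
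\]
The field commutes at timelike distances, so only finitely many terms act on a given forward light cone. Hence $\pi_0\circ\beta$ is equivalent to $\pi_0$ on each such cone. The $k$-th term has energy of order $k^2/R_k$, so the total energy is finite. Nevertheless, for suitable $f$, the mean value of $\Phi^+_{R_k}$ grows like $k$.

\section{Lorentz Symmetry in the Theory of Free Photons}

For free photons the additivity argument can be applied to the photon numbers themselves. This makes Condition $L$ unnecessary and gives a stronger conclusion.

Let $\mathfrak h$ be the one-photon space and $\mathfrak h_\varepsilon$ its spectral subspace for energies $p^0\geq\varepsilon$. Let $\mathfrak W_\varepsilon$ be the Weyl algebra over $\mathfrak h_\varepsilon$, and $\mathfrak W$ the Weyl algebra over $\bigcup_{\varepsilon>0}\mathfrak h_\varepsilon$. The Lorentz group acts on $\mathfrak W$ by automorphisms $\alpha_\La$.

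We say that a representation of $\mathfrak W$ has \emph{finitely many hard photons} if its restriction to each $\mathfrak W_\varepsilon$ is a multiple of the Fock representation. Under the usual continuity requirements this property is a consequence of positivity of the energy \cite{BHS}. It holds in particular for the infravacua of \cite{KPR}, and it places no restriction on the soft photons.

\begin{theorem}\label{free}
Let $\pi$ be an irreducible representation of $\mathfrak W$ with finitely many hard photons. If $\pi\circ\alpha_{\La_j}$ is unitarily equivalent to $\pi$ for $j=1,2$, then $\pi$ is the Fock representation.
\end{theorem}

\begin{proof}
For each Borel set $\Delta$ on the light cone which is bounded away from $p=0$, the hypothesis provides a number operator $N(\Delta)$. It is affiliated with the von Neumann algebra generated by the photons with momenta in $\Delta$. These operators commute, have integer spectrum and are additive in $\Delta$. If $U_j$ implements $\alpha_{\La_j}$, then
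\[
U_j^*N(\Delta)U_j=N(\La_j^{-1}\Delta).
\]
Put $\mathcal T_\varepsilon=\pi(\mathfrak W_\varepsilon)'$. By irreducibility, $\bigcap_\varepsilon\mathcal T_\varepsilon=\mathbb CI$. If $\Delta\subset\{p^0<\varepsilon\}$, then $N(\Delta)$ is affiliated with $\mathcal T_\varepsilon$.

Let $N_n=N(\{p^0\geq1/n\})$, and let $G$ be the joint spectral projection of these operators for the event $\sup_nN_n<\infty$. This event is unchanged if we omit the photons of energy at least $\varepsilon$. Thus $G$ belongs to every $\mathcal T_\varepsilon$, and $G$ equals $0$ or $I$.

Suppose first that $G=I$. A bounded increasing sequence of integers is eventually constant. So for some $m$ there is a non-zero subspace on which $N_n=N_m$ for all $n\geq m$. The projection onto the largest such subspace lies in $\mathcal T_{1/m}$. This subspace therefore carries a multiple of the Fock representation of $\mathfrak W_{1/m}$, and it contains a unit vector annihilated by $N_m$. This vector is annihilated by all $N_n$ and induces the Fock state on $\mathfrak W$. By irreducibility, $\pi$ is the Fock representation.

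It remains to exclude $G=0$. In this case $N_n\to\infty$ almost surely in every normal state. For a Borel set $\Delta$ consider the fraction
\begin{equation}
f_n(\Delta)=\frac{N(\Delta\cap\{p^0\geq1/n\})}{\max(N_n,1)} .
\end{equation}
If we omit the photons of energy at least $\varepsilon$ from numerator and denominator, we obtain an element of $\mathcal T_\varepsilon$. For $1/n<\varepsilon$ it differs from $f_n(\Delta)$ by at most $N(\{p^0\geq\varepsilon\})/\max(N_n,1)$. This quotient is bounded by one and tends strongly to zero. Hence the weak limit of $f_n(\Delta)$ along a fixed free ultrafilter lies in every $\mathcal T_\varepsilon$ and is a number $f(\Delta)$. The set function $f$ is positive, finitely additive and has total mass one. Since the limits are scalars, $U_j^*f_n(\Delta)U_j$ also converges to $f(\Delta)$.

Fix $j$ and $n$. Let $a$ and $b$ be the numbers of photons with $p^0\geq1/n$ and momenta in $(\Delta_j^-)^c$ and in $\Delta_j^-$, respectively. Let $a'$ and $b'$ be the corresponding numbers for the cutoff $(\La_jp)^0\geq1/n$. By the first relation in (\ref{ping}), $a'\geq a$ and $b'\leq b$. By the second relation,
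\[
U_j^*f_n(\Delta_j^+)U_j=\frac{a'}{\max(a'+b',1)}\geq\frac{a}{\max(a+b,1)}=f_n\big((\Delta_j^-)^c\big).
\]
In the limit we get $f(\Delta_j^+)+f(\Delta_j^-)\geq1$ for $j=1,2$. Since the four sets are disjoint, their total mass is at least two. This is a contradiction.
\end{proof}

The same proof applies to massless free bosons of any integer helicity.

\section{Conclusion and Outlook}

We have shown that an infrared cloud cannot be made Lorentz covariant by letting it fluctuate. For free photons this holds for all representations with finitely many hard photons. For general nets it holds under Condition $L$, and hence for all sectors admitted by the criterion of Buchholz and Roberts. Inequality (\ref{ineq}) makes the statement quantitative, with a constant that is independent of the theory.

Some limitations should be stated. We have not derived Condition $L$ from the spectrum condition alone, and we do not claim that it follows from Condition $F$. So for interacting theories the question remains open outside the framework considered here. Theorem \ref{main} identifies the sector with the vacuum on spacelike cones and on the larger regions $\W(\Sigma)$. It does not do so on the complements of spacelike cones, as the criterion of \cite{BF} would demand. Finally, we make no statement on whether a charged particle can have a sharp mass in front of an infravacuum.

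The regions $\W_R$ owe their usefulness to the fact that the stabilizer of a spacelike line is non-amenable, which requires at least three space dimensions. Their local algebras are in standard position with respect to the vacuum, and this may make them useful in other infrared problems.

\appendix
\section{Proof of Theorem \ref{main} (b)}

By Poincar\'e covariance of $\pi_0$ and the assumed covariance of $\pi$, it suffices to treat $\A(\W)$.

For a region $\Rg$, let $E(\Rg)$ be the projection onto the largest subspace of $\Hi$ on which $\pi|_{\A(\Rg)}$ is normal with respect to $\pi_0$. It increases when $\Rg$ shrinks, and
\[
E(\Rg+a)=U(a)E(\Rg)U(a)^* .
\]
It is the image under $\pi$ of the central support of $\pi_0|_{\A(\Rg)}$ in the bidual of $\A(\Rg)$. On this central projection $\omega_0$ takes the value one. Therefore
\begin{equation}\label{E}
1-\sigma(E(\Rg))\leq\|\sigma-\omega_0\|_{\Rg}
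\end{equation}
for each state $\sigma$ of the sector.

Let $\Sigma=\{\vec n\mid n^3>-1/2\}$ and choose $\La$ with $\La\W=\W(\Sigma)$. For all $a$ in a neighborhood $\mathcal U$ of $(-1/4,0,0,1)$, the cap $D(a)$ contains the northern hemisphere and is contained in $\Sigma$. For $x\in\W$ and $a\in\mathcal U$ we then have
\[
D(x)=D(x)\cap D(a)\subset D(x+a)\subset D(x)\cup D(a)\subset\Sigma .
\]
Hence $x+a$ is spacelike, and $\W+a\subset\La\W$. It follows that $E(\W+a)\geq E(\La\W)$, that is,
\begin{equation}\label{edge}
(I-E(\W))\,U(-a)\,E(\La\W)=0\qquad\text{for }a\in\mathcal U .
\end{equation}
By the spectrum condition, the left hand side is the boundary value of a bounded analytic function on a tube. As in the proof of the Reeh--Schlieder theorem, (\ref{edge}) therefore holds for all $a\in\mathbb R^4$. This means that $E(\W)$ dominates every translate of $E(\La\W)$. In particular,
\[
E(\W)\geq E(\La\W_R)\qquad\text{for all }R .
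\]
By (\ref{E}) and part (a), $\sigma(E(\W))=1$ for every $\sigma$. Thus $E(\W)=I$, and $\pi$ is normal on $\W$.

It remains to check that the normal extension of $\pi$ to $\A(\W)''$ is faithful. Let $k$ be the central projection which generates its kernel. The corresponding projection for $\W_R$ is $k_R=U_0(Re_3)kU_0(Re_3)^*$, and it satisfies $\sigma(k_R)=0$. Hence, by Kaplansky's theorem and part (a),
\[
\omega_0(k)=\omega_0(k_R)\leq\|\sigma-\omega_0\|_{\W_R}\to0 .
\]
Since $\Omega$ is separating for $\A(\W)''$, we conclude that $k=0$. \qed

\end{document}
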